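\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{A short proof of colour diversity under Dirac's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many colours can one collect on a Hamilton cycle of a properly edge-coloured graph? Cheng, Huang, Liu, Wang and Yan showed that minimum degree $cn$, for a constant $c>1/2$, guarantees $cn-O(\sqrt n)$ colours. Their proof combines backtracking with absorption. We give an elementary proof that uses one short induction and Ore's switching instead. It yields the following, where $\delta$ is the minimum degree.
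\begin{itemize}
\item A properly edge-coloured graph on $n\ge3$ vertices with $\delta\ge n/2$ has a Hamilton cycle with at least $\delta-\sqrt{8\delta}$ colours.
\item A properly edge-coloured bipartite graph with two parts of size $n$ and $\delta\ge n/2$ has a perfect matching with at least $\delta-\sqrt{8\delta}$ colours.
\end{itemize}
The first statement also settles a conjecture of Peng and Yan, and the second improves an earlier error term of order $n^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

In a proper edge-colouring of a graph with minimum degree $\delta$, every vertex sees at least $\delta$ colours. By Vizing's theorem, the whole graph may use only $\delta+1$. So when a degree condition forces a spanning structure, the most one can hope for in general is a copy carrying about $\delta$ colours. This note gives a short proof that such copies exist for Hamilton cycles in graphs and for perfect matchings in bipartite graphs.

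\subsection{Hamilton cycles in graphs}

The problem was first studied in complete graphs. Andersen~\cite{A} found a Hamilton cycle with at least $n-\sqrt{2n}$ colours in every properly edge-coloured $K_n$, and Balogh and Molla~\cite{BM} raised this to $n-O(\log^2n)$. For large $n$, Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} recently obtained a rainbow path on $n-1$ vertices, and hence a Hamilton cycle with at least $n-2$ colours.

Peng and Yan~\cite{PY} considered graphs of minimum degree at least $(1/2+\varepsilon)n$, where they obtained $n/4-o(n)$ colours. They predicted that twice as many can be found already at Dirac's threshold.

\begin{conjecture}[Peng and Yan]\label{conj:PY}
If $G$ is a properly edge-coloured graph on $n$ vertices with $\delta(G)\ge n/2$, then some Hamilton cycle of $G$ has at least $n/2-o(n)$ colours.
\end{conjecture}

Above the threshold, the asymptotic answer was determined in~\cite{CHLWY}.

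\begin{theorem}[Cheng, Huang, Liu, Wang and Yan]\label{thm:CHLWY}
Fix $1/2<c\le1$. For large $n$, every properly edge-coloured graph $G$ on $n$ vertices with $\delta(G)\ge cn$ has a Hamilton cycle with at least $cn-O(\sqrt n)$ colours.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:CHLWY}. The proof needs neither that $n$ is large nor that $c$ exceeds $1/2$.

\begin{theorem}\label{thm:main}
Let $G$ be a properly edge-coloured graph on $n\ge3$ vertices with minimum degree $\delta\ge n/2$. Then $G$ has a Hamilton cycle with at least $\delta-\sqrt{8\delta}$ colours.
\end{theorem}

If $\delta\ge cn$, then $\delta-\sqrt{8\delta}\ge cn-\sqrt{8n}$. Thus Theorem~\ref{thm:main} implies both Theorem~\ref{thm:CHLWY}, with an error term independent of $c$, and Conjecture~\ref{conj:PY}.

We start as in~\cite{CHLWY}, from a spanning linear forest with about $\sqrt n$ paths and as many colours as possible. We also use the same local move, which goes back to Andersen~\cite{A} and to Alon, Pokrovskiy and Sudakov~\cite{APS}. The two main steps are then carried out differently.

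The first step shows that the forest has many colours. In~\cite{CHLWY} this is done by growing a chain of colour sets, proving a uniqueness property by tracing back through the chain, and solving a recurrence. We use a single edge count, Lemma~\ref{lem:exchange}. The exchanges behind it are those of the classical alternating-path argument of Woolbright~\cite{W} and of Brouwer, de Vries and Wieringa~\cite{BVW}. The simplification is to state it as an inequality that survives the deletion of vertices, so that no chain has to be built or traced.

The second step turns the forest into a Hamilton cycle. In~\cite{CHLWY} this uses the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, through an absorbing lemma and a reservoir lemma from~\cite{PY}, both proved probabilistically. These keep every edge of the forest, which is more than is needed: we can afford to lose one edge per path. Ore's proof~\cite{Ore} of Dirac's theorem loses no more than that.

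\subsection{Perfect matchings in bipartite graphs}

For $K_{n,n}$ the corresponding problem includes that of finding large partial transversals in Latin squares. The papers~\cite{BVW,W} give $n-\sqrt n$ colours, and Montgomery~\cite{M} reached $n-1$ for large $n$. For balanced bipartite graphs on $2n$ vertices with minimum degree at least $cn$, where $c>1/2$, a separate and longer argument in~\cite{CHLWY} gives a perfect matching with $cn-O(n^{2/3})$ colours. Lemma~\ref{lem:exchange} applies here without change and gives a better bound.

\begin{theorem}\label{thm:bipartite}
Let $G$ be a properly edge-coloured bipartite graph with two parts of size $n$ and minimum degree $\delta\ge n/2$. Then $G$ has a perfect matching with at least $\delta-\sqrt{8\delta}$ colours.
\end{theorem}

\noindent\textbf{Organisation of the paper.} Section~\ref{sec:cycles} contains the whole proof of Theorem~\ref{thm:main} and relies on no outside result. Theorem~\ref{thm:bipartite} is proved in Section~\ref{sec:matchings}, and Section~\ref{sec:remarks} gives an extension and an open question.

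\section{Colourful Hamilton cycles}\label{sec:cycles}

Throughout, $\chi$ denotes the proper edge-colouring of $G$, and $e(R,X)$ is the number of edges between disjoint vertex sets $R$ and $X$. A \emph{linear forest} is a union of vertex-disjoint paths, where a single vertex counts as a path.

\subsection{Colourful linear forests}

The first step is the following bound.

\begin{proposition}\label{prop:forest}
Let $G$ be a properly edge-coloured graph with minimum degree $\delta$. Suppose that $F$ has the most colours among the spanning linear forests of $G$ with exactly $t$ paths. Then $F$ has at least $\delta-t-\delta/(t+1)$ colours.
\end{proposition}

We derive it from a lemma that does not mention paths. Let $R,X\subseteq V(G)$ be disjoint, and give each $x\in X$ an arbitrary colour $f(x)$, called its \emph{label}. A matching $M$ of $G$ between $R$ and $X$ defines new labels on $X$ by
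\[
f_M(x)=
\begin{cases}
\chi(rx)&\text{if $rx\in M$ for some $r\in R$},\\
f(x)&\text{otherwise}.
\end{cases}
\]
Call $M$ \emph{improving} if $f_M(X)\supsetneq f(X)$, that is, if every old label still occurs and some new label appears.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
If $e(R,X)>(|R|+1)\,|f(X)|$, then there is an improving matching between $R$ and $X$.
\end{lemma}

\begin{proof}
Write $t=|R|$ and $k=|f(X)|$. We use induction on $t$; for $t=0$ the hypothesis cannot hold. Fix $r\in R$ and let
\[
S=\{x\in N(r)\cap X:\ \chi(rx)\notin f(X)\}.
\]
If some $x\in S$ shares its label with another vertex of $X$, then $\{rx\}$ is improving. So we may assume that each label on $S$ occurs only once in $X$.

Put $R'=R\setminus\{r\}$ and $X'=X\setminus S$, so that $|f(X')|=k-|S|$. As $\chi$ is proper, $r$ has at most $k+|S|$ neighbours in $X$. Also $e(R',S)\le(t-1)|S|$. Hence
\[
e(R',X')>(t+1)k-(k+|S|)-(t-1)|S|=t(k-|S|)=(|R'|+1)\,|f(X')|.
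\]
By induction, some matching $M$ between $R'$ and $X'$ keeps all the labels in $f(X')$ and creates a label $a\notin f(X')$ on $X'$. It does not touch $S$, so $f_M(X)\supseteq f(X)\cup\{a\}$.

If $a\notin f(X)$, then $M$ is improving. Otherwise $a=f(x)$ for some $x\in S$, and then $M\cup\{rx\}$ is improving: the old label $a$ of $x$ now occurs on $X'$, while $x$ receives the label $\chi(rx)\notin f(X)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
Direct each path of $F$. Let $R$ be the set of the $t$ first vertices, and let $X=V(G)\setminus R$. For $x\in X$, let $x^-$ be its predecessor and set $f(x)=\chi(x^-x)$. Then $f(X)$ is the set of colours of $F$. Let $k=|f(X)|$.

Take any matching $M$ between $R$ and $X$, and delete from $F$ the edge $x^-x$ for each $x\in X\cap V(M)$. This leaves $t+|M|$ paths, and each vertex of $M$ is the first vertex of a different one. Adding $M$ therefore joins $|M|$ disjoint pairs of paths end to end. The result is a spanning linear forest with $t$ paths whose set of colours is $f_M(X)$. By the choice of $F$, the matching $M$ is not improving.

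Each vertex of $R$ has at least $\delta-t$ neighbours in $X$, so Lemma~\ref{lem:exchange} gives $t(\delta-t)\le e(R,X)\le(t+1)k$. Thus
\begin{equation}\label{eq:k}
k\ge\frac{t(\delta-t)}{t+1}\ge\delta-t-\frac{\delta}{t+1}.\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

To close the forest into a cycle we run Ore's argument~\cite{Ore}, in the gap-removing form described by Palmer~\cite{Pal}, and count the edges that it discards.

\begin{lemma}[Closing a linear forest]\label{lem:close}
Let $G$ be a graph on $n\ge3$ vertices with $\delta(G)\ge n/2$, and let $F$ be a spanning linear forest of $G$ with $t$ paths. Then some Hamilton cycle of $G$ contains all but at most $t$ edges of $F$.
\end{lemma}

\begin{proof}
List the paths of $F$ one after another to obtain a cyclic order of $V(G)$. Call a pair of consecutive vertices a \emph{gap} if it is not an edge of $G$. At the start, every edge of $F$ is a consecutive pair and there are at most $t$ gaps.

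While there is a gap, write the current order as $v_1,\dots,v_n$ with $v_nv_1$ a gap. The sets
\[
\{i\in[n-1]:v_1v_{i+1}\in E(G)\}\qquad\text{and}\qquad\{i\in[n-1]:v_iv_n\in E(G)\}
\]
have sizes $d(v_1)$ and $d(v_n)$, whose sum is at least $n$. So they share an element $i$. Pass to the order $v_i,v_{i-1},\dots,v_1,v_{i+1},\dots,v_n$. This replaces the pairs $v_nv_1$ and $v_iv_{i+1}$ by the edges $v_1v_{i+1}$ and $v_iv_n$, and keeps all other consecutive pairs. The number of gaps drops, and at most one edge of $F$, namely $v_iv_{i+1}$, is lost. After at most $t$ steps the order is a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lfloor\sqrt{\delta/2}\rfloor$. Since $\delta\ge2$, we have $1\le t\le n$. Lemma~\ref{lem:close}, applied to the forest with no edges, gives a Hamilton cycle, and deleting $t$ of its edges leaves a spanning linear forest with $t$ paths. Among all spanning linear forests with $t$ paths, choose $F$ with the most colours. By Lemma~\ref{lem:close}, some Hamilton cycle misses at most $t$ edges of $F$, and hence at most $t$ of its colours. By Proposition~\ref{prop:forest}, the number of colours on this cycle is at least
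\begin{equation}\label{eq:final}
\delta-2t-\frac{\delta}{t+1}\ge\delta-\sqrt{2\delta}-\sqrt{2\delta}=\delta-\sqrt{8\delta}.\qedhere
\end{equation}
\end{proof}

\section{Colourful perfect matchings}\label{sec:matchings}

The same two steps prove Theorem~\ref{thm:bipartite}. The analogue of Lemma~\ref{lem:close} uses the standard swap that also completes the matching in~\cite{CHLWY}.

\begin{lemma}[Completing a matching]\label{lem:complete}
Let $G$ be a bipartite graph with parts $A,B$ of size $n$ and $\delta(G)\ge n/2$, and let $L$ be a matching of $G$ with $n-t$ edges. Then some perfect matching of $G$ contains all but at most $t$ edges of $L$.
\end{lemma}

\begin{proof}
Extend $L$ to a pairing $a_1b_1,\dots,a_nb_n$ of $A$ with $B$, in which at most $t$ pairs are non-edges. Suppose that $a_1b_1$ is a non-edge. Then $\{i:a_1b_i\in E(G)\}$ and $\{i:a_ib_1\in E(G)\}$ are subsets of $\{2,\dots,n\}$ of size at least $n/2$, so they share an element $i$. Replace $a_1b_1,a_ib_i$ by $a_1b_i,a_ib_1$. The number of non-edges drops, and at most one edge of $L$ is lost. After at most $t$ such steps we have a perfect matching.
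\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $A,B$ be the parts of $G$, and let $t=\lfloor\sqrt{\delta/2}\rfloor$. Lemma~\ref{lem:complete}, applied to the empty matching, shows that $G$ has a perfect matching. So we may choose a matching $L$ with $n-t$ edges whose number $k$ of colours is as large as possible. Put $R=A\setminus V(L)$ and $X=B\cap V(L)$, and label each $x\in X$ with the colour $f(x)$ of its edge in $L$.

Given a matching $M$ between $R$ and $X$, replace the $L$-edge at each $x\in X\cap V(M)$ by its $M$-edge. This gives a matching with $n-t$ edges whose set of colours is $f_M(X)$, so $M$ is not improving. Each of the $t$ vertices of $R$ has at least $\delta-t$ neighbours in $X$, and so Lemma~\ref{lem:exchange} again gives~\eqref{eq:k}. By Lemma~\ref{lem:complete}, some perfect matching has at least $k-t$ colours, and~\eqref{eq:final} completes the proof.
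\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Properness was used only once, in Lemma~\ref{lem:exchange}, and only at the vertices of $R$. For an arbitrary colouring we can keep, at each $r\in R$, one edge to $X$ of each available colour before applying the lemma. Our proofs therefore give the following. If $\delta(G)\ge n/2$ and every vertex sees at least $d\ge2$ colours, then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:bipartite} hold with $d-\sqrt{8d}$ colours, whether or not the colouring is proper.

Some error term is necessary in Theorem~\ref{thm:main}, as the colouring of Maamoun and Meyniel~\cite{MM} shows. Take the complete graph on $\mathbb F_2^m$, where $m\ge2$, and give $xy$ the colour $x+y$. The colours along a cycle sum to zero, and so do the $\delta=2^m-1$ non-zero vectors. A Hamilton cycle using all of them would repeat exactly one colour, and that colour would have to be zero, which is impossible. We do not know whether the error term has to grow.

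\begin{question}
Is there an absolute constant $C$ such that Theorem~\ref{thm:main} holds with $\delta-C$ in place of $\delta-\sqrt{8\delta}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{APS} N.~Alon, A.~Pokrovskiy and B.~Sudakov, Random subgraphs of properly edge-coloured complete graphs and long rainbow cycles, \emph{Israel J. Math.} \textbf{222} (2017), 317--331.

\bibitem{A} L.~D.~Andersen, Hamilton circuits with many colours in properly edge-coloured complete graphs, \emph{Math. Scand.} \textbf{64} (1989), 5--14.

\bibitem{BM} J.~Balogh and T.~Molla, Long rainbow cycles and Hamiltonian cycles using many colors in properly edge-colored complete graphs, \emph{European J. Combin.} \textbf{79} (2019), 140--151.

\bibitem{BMMP} C.~Bowtell, R.~Montgomery, A.~M\"uyesser and A.~Pokrovskiy, A proof of Andersen's rainbow path conjecture for large $n$, arXiv:2608.06369.

\bibitem{BVW} A.~E.~Brouwer, A.~J.~de Vries and R.~M.~A.~Wieringa, A lower bound for the length of partial transversals in a Latin square, \emph{Nieuw Arch. Wisk. (3)} \textbf{26} (1978), 330--332.

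\bibitem{CHLWY} X.~Cheng, X.~Huang, H.~Liu, B.~Wang and Z.~Yan, Colour diversity in spanning structures under Dirac-type conditions, arXiv:2602.23801.

\bibitem{MM} M.~Maamoun and H.~Meyniel, On a problem of G.~Hahn about coloured Hamiltonian paths in $K_{2^t}$, \emph{Discrete Math.} \textbf{51} (1984), 213--214.

\bibitem{M} R.~Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.

\bibitem{Ore} O.~Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} \textbf{67} (1960), 55.

\bibitem{Pal} E.~M.~Palmer, The hidden algorithm of Ore's theorem on Hamiltonian cycles, \emph{Comput. Math. Appl.} \textbf{34} (1997), 113--119.

\bibitem{PY} D.~Peng and Z.~Yan, Near rainbow Hamilton cycles in dense graphs, arXiv:2411.18743.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 229--251.

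\bibitem{W} D.~E.~Woolbright, An $n\times n$ Latin square has a transversal with at least $n-\sqrt n$ distinct symbols, \emph{J. Combin. Theory Ser. A} \textbf{24} (1978), 235--237.

\end{thebibliography}

\end{document}
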